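\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}^1}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cF{\mathcal{F}}
\def\Diff{\mathrm{Diff}(\CC^d,0)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The nonlinear Riemann--Hilbert problem]{The Riemann--Hilbert problem for nonlinear Fuchsian systems: realization and obstructions, normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear Riemann--Hilbert problem asks whether given germs of biholomorphisms of $(\CC^d,0)$ are the monodromy of a system $u'=\sum v_j(u)/(x-a_j)$. The answer is shown to be yes, in every dimension, if the linear parts of the germs generate an irreducible group and one of them has determinant of modulus different from $1$. Resonances and small divisors are allowed. If all the determinants are roots of unity, there are always nonlinear terms for which the answer is no.

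The main tool is a nonlinear version of Deligne's extension theorem, valid over a base of any dimension. As an application, the perturbations of an open dense set of Fuchsian systems are classified by unique convergent normal forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting.}
Let $a_1,\ldots,a_p\in\CC$ be distinct, $p\geq2$. A \emph{nonlinear Fuchsian system} is an equation
\begin{equation}\label{Fuchs}
\frac{du}{dx}=\sum_{j=1}^p\frac{v_j(u)}{x-a_j},\qquad \sum_{j=1}^pv_j=0,
\end{equation}
where $v_j(u)=A_ju+O(|u|^2)$ are holomorphic germs at $0\in\CC^d$. Its linear part is
\begin{equation}\label{Lin}
\frac{du}{dx}=\sum_{j=1}^p\frac{A_j}{x-a_j}\,u.
\end{equation}
Fix a base point $x_0$. Continuation of small solutions along loops gives the \emph{monodromy}
\[
\chi:\pi_1(\PP\setminus\{a_1,\ldots,a_p\},x_0)\longrightarrow\Diff,
\]
a representation in the group of germs of biholomorphisms fixing $0$. It amounts to germs $g_1,\ldots,g_p$ with $g_1\circ\cdots\circ g_p=\mathrm{id}$. The matrices $M_j=g_j'(0)$ define the \emph{linear part} $\rho$ of $\chi$, which is the monodromy of (\ref{Lin}). The nonlinear Riemann--Hilbert problem \cite{Il} is to decide which representations $\chi$ are \emph{realizable}, that is, come from a system (\ref{Fuchs}). The answer depends only on the conjugacy class of $\chi$.

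We also consider general perturbations of (\ref{Lin}),
\begin{equation}\label{Pert}
\frac{du}{dx}=\sum_{j=1}^p\frac{A_j}{x-a_j}\,u+\frac{f(x,u)}{Q(x)},\qquad Q(x)=\prod_j(x-a_j).
\end{equation}
Here $\sum A_j$ is arbitrary, $x$ varies in a simply connected domain $D\subset\CC$ containing all the $a_j$, and $f=O(|u|^2)$ is holomorphic near $D\times\{0\}$.

\subsection{Motivation.}
Costin \cite{C1} raised the problem of finding the equivalence classes and normal forms of the systems (\ref{Pert}), and solved it formally under Diophantine and nonresonance conditions. The natural analytic invariant is the monodromy. To classify by monodromy one has to know which monodromies occur. To obtain normal forms one has to realize them by equations as simple as (\ref{Fuchs}). This is Hilbert's twenty-first problem with $GL_d(\CC)$ replaced by $\Diff$.

In the linear problem, the local model at $a_j$ comes from a logarithm of $M_j$. A nonlinear germ need not have a logarithm, and its normalizing series may diverge. The present paper does not normalize the germs. It starts from an equation on an annulus and removes only the negative powers of $x$. No small divisors appear in this operation when the exponents lie in a half-plane $\re\lambda<t\im\lambda$. The exponents of (\ref{Lin}) must also add up to zero. For irreducible $\rho$, the two requirements can be met together exactly when $|\det M_j|\neq1$ for some $j$.

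\subsection{Earlier results.}

\subsubsection{Notations}
We write $\NN=\{0,1,\ldots\}$ and use the multi-index symbols $w^m$, $|m|$, $m\cdot\lambda$. The standard basis of $\CC^d$ is $e_1,\ldots,e_d$, and $\Delta$ is the open unit disk. A \emph{change of unknown} over a set $U$ is a map $u=H(x,w)$, holomorphic near $U\times\{0\}$, with $H(x,0)=0$ and $\partial_wH(x,0)$ invertible. It is \emph{tangent to the identity} if $\partial_wH(x,0)=I$.

\subsubsection{Linear systems}
Bolibrukh showed that some linear representations are not realizable. The classical sufficient conditions are the following; see \cite{AB,IY}.

\begin{Theorem}[Plemelj; Bolibrukh \cite{Bo}, Kostov \cite{Ko}]\label{BK}
A linear representation $\rho$ is the monodromy of a system (\ref{Lin}) with $\sum A_j=0$ if some $M_j$ is diagonalizable, or if $\rho$ is irreducible.
\end{Theorem}

\subsubsection{One singular point}
Consider, near $x=0$,
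\begin{equation}\label{Loc}
x\frac{du}{dx}=L(x)u+f(x,u),\qquad f=O(|u|^2).
\end{equation}
The matrix $L(0)$ is the \emph{residue}, and its eigenvalues are the \emph{exponents}. Mattei and Moussu \cite{MM} proved that a planar saddle is determined by its exponent and its monodromy. Versions for $d>1$ are due to Elizarov and Ilyashenko \cite{EI} and to Reis \cite{Re}. The converse for $d=1$ was found by Martinet and Ramis \cite{MR} for rational exponents, and by P\'erez-Marco and Yoccoz in general.

\begin{Theorem}[\cite{PY}]\label{PMY}
Let $d=1$ and $\lambda<0$. Every germ with multiplier $e^{2\pi i\lambda}$ is conjugate to the monodromy of a holomorphic equation (\ref{Loc}) with exponent $\lambda$.
\end{Theorem}

\subsubsection{Several singular points}
The formal theory of \cite{C1} was extended to any $p$ in \cite{C3}. Convergence of the linearizing correction, for commuting residues with eigenvalues of positive real part, is the subject of \cite{C2}. For $d=1$, Lins Neto \cite{LN} realized groups with linearizable generators by gluing local models, and Loray \cite{Lo} used gluing to obtain convergent normal forms.

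The realization problem for (\ref{Fuchs}) was studied by Ilyashenko \cite{Il}. I know that paper only indirectly. I therefore claim no priority for local realization with sufficiently negative exponents, or for the Plemelj-type Theorem \ref{Apparent}. The results presented as new are Theorems \ref{Main} and \ref{NF}, and Theorem \ref{Ext} in its stated generality.

\section{Main Results}

\subsection{Admissible residues.}
A matrix with eigenvalues $\lambda=(\lambda_1,\ldots,\lambda_d)$ is called \emph{admissible} if

(a) $m\cdot\lambda-\lambda_s$ is not a positive integer, for any $s$ and any $m\in\NN^d$ with $|m|\geq2$;

(b) the convex hull of $\lambda_1,\ldots,\lambda_d$ does not meet $[0,\infty)$.

\noindent Every matrix with spectrum in the strip
\begin{equation}\label{strip}
-1\leq\re\lambda<0
\end{equation}
is admissible, since then $\re(m\cdot\lambda-\lambda_s)<1$. So every invertible matrix equals $e^{2\pi i\Lambda}$ for some admissible $\Lambda$. Admissibility restricts the choice of a logarithm and puts no condition on the monodromy.

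\subsection{Realization and obstructions.}

\begin{Theorem}\label{Main}
Let $\rho$ be a linear representation, given by $M_1,\ldots,M_p\in GL_d(\CC)$.

(i) Suppose that $\rho$ is irreducible and that $|\det M_j|\neq1$ for some $j$. Then every representation $\chi$ with linear part $\rho$ is realizable.

More precisely, there are matrices $A_1,\ldots,A_p$ such that monodromy is a bijection from the systems (\ref{Fuchs}) with $v_j'(0)=A_j$ onto the representations with linear part $\rho$.

(ii) Suppose that every $\det M_j$ is a root of unity. Then some representation $\chi$ with linear part $\rho$ is not realizable.
\end{Theorem}

One apparent singular point removes every obstruction.

\begin{Theorem}\label{Apparent}
Let $b\in\CC\setminus\{x_0,a_1,\ldots,a_p\}$. Every representation $\chi$ is conjugate to the monodromy of a system
\begin{equation}\label{withb}
\frac{dw}{dx}=\sum_{j=1}^p\frac{v_j(w)}{x-a_j}+\frac{Kw}{x-b},\qquad K\ \text{a diagonal integer matrix},
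\end{equation}
which is regular at $\infty$ and has trivial monodromy around $b$.

The point $b$ is not needed if some $g_j$ is analytically linearizable and either this $M_j$ is diagonalizable or $\rho$ is irreducible.
\end{Theorem}

{\bf Remarks}

{\bf 1.} In Theorem \ref{Main}(i) none of the $g_j$ need be linearizable, even formally.

{\bf 2.} Part (ii) applies to every $\rho$ with values in $SL_d(\CC)$. Thus neither condition of Theorem \ref{BK} suffices in the nonlinear problem, in any dimension.

{\bf 3.} Call $(e^{i\vartheta_j}M_j)_j$, with $\vartheta_j\in\RR$ and $\sum\vartheta_j=0$, a twist of $\rho$. If all $|\det M_j|=1$, then (ii) applies to a dense set of twists. Hence, for irreducible $\rho$, \emph{all representations whose linear part is a twist of $\rho$ are realizable if and only if some $|\det M_j|\neq1$.}

{\bf 4.} Theorem \ref{Main} does not decide the case where the determinants have modulus $1$ and are not all roots of unity. Arithmetic matters there. If $M_1$ is diagonalizable, then for almost every twist $g_1$ is linearizable by Siegel's theorem, and Theorem \ref{Apparent} applies.

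\subsection{Logarithmic extension.}\label{SecExt}
The realization results rest on a theorem that holds over any base. Let $X$ be a connected complex manifold of dimension $q$ and $\Sigma\subset X$ a divisor with normal crossings. Let $(\cE,\nabla)$ be a vector bundle of rank $d$ with a flat connection having logarithmic poles on $\Sigma$.

In coordinates where $\Sigma=\{x_1\cdots x_r=0\}$, put $\theta_i=x_i\partial_{x_i}$ for $i\leq r$ and $\theta_i=\partial_{x_i}$ for $i>r$. In a frame of $\cE$, horizontal sections satisfy $\theta_iu=L_i(x)u$ with $L_i$ holomorphic. The residues are the matrices $L_i|_{x_i=0}$, $i\leq r$. By flatness their eigenvalues are constant.

A \emph{logarithmic system} with linear part $(\cE,\nabla)$ consists of completely integrable equations
\begin{equation}\label{Pfaff}
\theta_iu=V_i(x,u)=L_i(x)u+O(|u|^2),\qquad i=1,\ldots,q,
\end{equation}
on such charts, with $V_i$ holomorphic near $u=0$. The charts are glued by a cocycle of changes of unknown whose linear parts are the transition matrices of $\cE$. Isomorphisms are required to be tangent to the identity.

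Fix $x_0\notin\Sigma$ and a basis of $\cE_{x_0}$. A \emph{marking} is an identification of the fiber over $x_0$ with $(\CC^d,0)$, tangent to this basis. A marked system has a monodromy $\pi_1(X\setminus\Sigma,x_0)\to\Diff$.

\begin{Theorem}\label{Ext}
Suppose that $(\cE,\nabla)$ has monodromy $\rho$ and admissible residues. Then every representation $\chi:\pi_1(X\setminus\Sigma,x_0)\to\Diff$ with linear part $\rho$ is the monodromy of a marked logarithmic system with linear part $(\cE,\nabla)$.

This system is unique up to an isomorphism preserving the marking. Uniqueness requires only condition (a).
\end{Theorem}

By Deligne's theorem \cite{De}, every $\rho$ comes from a unique $(\cE,\nabla)$ with exponents in the strip (\ref{strip}). So \emph{every representation in $\Diff$ has a canonical logarithmic extension.} This is false for the strip $0\leq\re\lambda<1$; see \S\ref{Examples}.

When $X$ is a disk, Theorem \ref{Ext} extends Theorem \ref{PMY} to all dimensions. When $X$ is a polydisk, it realizes any finite set of commuting germs. When $X=D$ and the $A_j$ are admissible, it identifies the isomorphism classes of systems (\ref{Pert}) with the $p$-tuples of germs having the prescribed linear parts, modulo conjugation by a germ tangent to the identity.

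\subsection{Convergent normal forms.}
In the next theorem the $A_j$ need not be admissible or nonresonant.

\begin{Theorem}\label{NF}
(i) Suppose that the linear part of (\ref{Pert}) has irreducible monodromy and that $\tr(A_1+\cdots+A_p)\notin\RR$. Then there are a polynomial matrix $P(x)$ with constant nonzero determinant, and matrices $\tilde A_j$, all independent of $f$, with the following property.

For every $f$ there is a unique change of unknown $u=P(x)w+O(|w|^2)$ over $D$ which takes (\ref{Pert}) to a system
\begin{equation}\label{NFeq}
\frac{dw}{dx}=\sum_{j=1}^p\frac{\tilde A_j}{x-a_j}\,w+\frac1{Q(x)}\sum_{l=0}^{p-2}x^l\psi_l(w)
\end{equation}
with holomorphic $\psi_l=O(|w|^2)$. Uniqueness holds even among formal series in $w$ with coefficients holomorphic on $D$.

(ii) For arbitrary $A_j$ and $f$, and any $b\in\CC\setminus D$, a change of unknown over $D$ takes (\ref{Pert}) to a system (\ref{withb}), possibly singular at $\infty$.
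\end{Theorem}

The hypotheses of (i) hold on an open dense set of linear parts. The germs $\psi_l$ are then free and complete invariants under changes tangent to the identity, and (\ref{Pert}) is analytically linearizable if and only if they vanish. For $p=2$, (\ref{NFeq}) has the shape of the formal normal form of \cite{C1}. The preliminary transformation $P$ is what eliminates the small divisors.

\section{Proofs}

The following observation is used repeatedly. Let two systems have the same linear part and no singular points over a connected open set. If their monodromies over this set are conjugate by a germ tangent to the identity, then continuation along solutions extends this germ to an isomorphism over the set. We call this \emph{transport}.

\subsection{Proof of Theorem \ref{Ext}.}

\subsubsection{Removing the negative powers}
For a matrix $L$ put $J_Lh=(\partial_wh)Lw-Lh$. On vector polynomials homogeneous of degree $n$, the eigenvalues of $J_L$ are $m\cdot\lambda-\lambda_s$, $|m|=n$, where $\lambda$ is the spectrum of $L$. The substitution $u=w+h(x,w)$ takes (\ref{Loc}) to $xw'=Lw+f^+(x,w)$ if and only if
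\begin{equation}\label{Conj}
x\partial_xh+J_Lh+f^+=f(x,w+h)-(\partial_wh)f^+.
\end{equation}
Let $\pi_-$ and $\pi_+$ be the projections of a Laurent series in $x$ onto its negative and its nonnegative powers.

\begin{Lemma}\label{Key}
For each admissible $\Lambda$ there is $\delta>0$ with the following property. Let $y$ be a parameter in a compact subset $Y$ of a complex vector space. Let $L(x,y)$ be holomorphic, with $|L-\Lambda|<\delta$, near $\{|x|\leq3\}\times Y$. Let $f(x,y,u)=O(|u|^2)$ be holomorphic near $\partial\Delta\times Y\times\{0\}$.

Then (\ref{Conj}) has a solution $h,f^+=O(|w|^2)$ with $h$ holomorphic near $\partial\Delta\times Y\times\{0\}$ and $f^+$ holomorphic near $\overline\Delta\times Y\times\{0\}$.
\end{Lemma}

The idea of eliminating only the terms that are far from resonance is familiar from renormalization in KAM theory \cite{Koch}.

\begin{proof}
By (b) there is an $\RR$-linear form $\ell:\CC\to\RR$ with $\ell(1)=1$ and all $\ell(\lambda_i)<0$. Hence there is $c>0$ such that
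\begin{equation}\label{Div}
|k+m\cdot\lambda-\lambda_s|\geq c\,(|k|+|m|)\qquad(k\leq-1,\ |m|\geq2).
\end{equation}
Indeed, applying $\ell$ gives this when $|k|+|m|$ is large, and the finitely many remaining divisors are nonzero by (a).

Choose a basis in which $\Lambda$ is triangular, with diagonal part $\Lambda_0$ and off-diagonal entries as small as we please. Take $\kappa\in(1,2]$ close to $1$, and let $|\cdot|$ denote the supremum over a small neighborhood of $Y$. For series $F=\sum F_{kms}(y)x^kw^me_s$ put
\[
\|F\|=\sum|F_{kms}|\,\kappa^{|k|},\qquad \|F\|'=\sum(|k|+|m|)\,|F_{kms}|\,\kappa^{|k|}.
\]
The first norm is submultiplicative on scalar series, and $\|(\partial_wh)F\|\leq\|h\|'\|F\|$. The norm of a matrix is the sum of the norms of its entries. By the choice of basis and Cauchy's inequalities, $E=L-\Lambda_0$ satisfies $\|E\|\leq c/8$ if $\delta$ is small, independently of $\kappa$.

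Work in the Banach space of series with $|m|\geq2$ and $\|F\|<\infty$. Given $F$, put
\[
h=(x\partial_x+J_{\Lambda_0})^{-1}\pi_-F,\qquad f^+=\pi_+F.
\]
By (\ref{Div}), $\|h\|\leq\|h\|'\leq\|F\|/c$. Equation (\ref{Conj}) becomes
\[
F=f(x,w+h)-J_Eh-(\partial_wh)f^+.
\]
Consider the right side on the ball $\|F\|\leq c/16$. The last two terms vanish at $F=0$ and have Lipschitz constants at most $1/4$ and $1/8$. Rescaling the unknown replaces $f$ by $\varepsilon^{-1}f(x,\varepsilon u)$. The components of $w+h$ have norm at most $2$, so the norm and the Lipschitz constant of the first term then become $O(\varepsilon)$. For small $\varepsilon$ the right side is a contraction of the ball, and its fixed point gives $h$ and $f^+$.
\end{proof}

\subsubsection{Removable singularities}

\begin{Lemma}\label{Remov}
Let the matrix $J(x)$ and the vector $R(x)$ be holomorphic near $\overline\Delta$, and suppose that no eigenvalue of $J(0)$ is a positive integer. Then every solution of $xz'+Jz=R$ that is holomorphic near $\partial\Delta$ extends holomorphically to $\Delta$.
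\end{Lemma}

\begin{proof}
The solution continues to a single-valued function on $\Delta\setminus\{0\}$. It is meromorphic at $0$, since the singularity is regular. A pole of order $k\geq1$ would make $k$ an eigenvalue of $J(0)$.
\end{proof}

We apply this to the homogeneous parts of series in $w$. If such a series converges near $\partial\Delta\times\{0\}$ and its coefficients extend to $\Delta$, then it converges near $\overline\Delta\times\{0\}$, by the maximum principle. The same holds with parameters.

\subsubsection{Uniqueness}\label{Uniq}
Two marked systems with the same monodromy are isomorphic over $X\setminus\Sigma$, by transport. Write the isomorphism as $w+h$ in a polydisk centered at a point of $\Sigma$. For each $i\leq r$ it satisfies (\ref{Conj}) in the variable $x_i$, with both $f$ and $f^+$ holomorphic. So its part $h_n$ of degree $n$ solves
\[
(x_i\partial_{x_i}+J_{L_i})h_n=R_n,
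\]
where $R_n$ is holomorphic in the polydisk if $h_2,\ldots,h_{n-1}$ are. By (a) and Lemma \ref{Remov}, the Laurent series of $h_n$ has no negative power of $x_i$. By induction and the maximum principle, the isomorphism extends across $\Sigma$.

\subsubsection{Existence}
Over $X\setminus\Sigma$ take the suspension of $\chi$ (see \S\ref{Charts}). It suffices to extend it near each point of $\Sigma$, since by \S\ref{Uniq} the local extensions glue.

Choose coordinates centered at such a point and a frame of $\cE$. After rescaling the coordinates we may assume that, for $i\leq r$, the bound of Lemma \ref{Key} holds for $L_i$, with $\Lambda=L_i(0)$, near the closed polydisk of radius $3$. The complement of $\Sigma$ in the open polydisk is Stein. So the suspension is given there by a single system (\ref{Pfaff}), by \S\ref{Charts}. Put
\[
Y_i=\overline\Delta^{\,i}\times(\partial\Delta)^{r-i}\times\overline\Delta^{\,q-r},\qquad 0\leq i\leq r.
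\]

Suppose that all the $V_j$ are holomorphic near $Y_{i-1}\times\{0\}$, as is the case for $i=1$. Apply Lemma \ref{Key} to the $i$-th equation, with the other coordinates as parameters. After the resulting change of unknown, $V_i$ is holomorphic near $Y_i\times\{0\}$, and the other $V_j$ are still holomorphic near $Y_{i-1}\times\{0\}$. Complete integrability reads
\[
\theta_iV_j+(\partial_uV_j)V_i-(\partial_uV_i)V_j=\theta_jV_i.
\]
In degree $n\geq2$ this expresses $(\theta_i+J_{L_i})V_{j,n}$ through $V_i$ and the parts of $V_j$ of lower degree. By Lemma \ref{Remov} and induction on $n$, each $V_j$ is holomorphic near $Y_i\times\{0\}$.

After $r$ steps we have a logarithmic system near $Y_r=\overline\Delta^{\,q}$, isomorphic to the suspension near $Y_0$. The inclusion of $Y_0$ in $Y_r\setminus\Sigma$ is a homotopy equivalence. Transport therefore extends the isomorphism to $Y_r\setminus\Sigma$. \qed

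\subsection{Proof of Theorems \ref{Main}(i) and \ref{Apparent}.}

\subsubsection{A global chart on the sphere}
The second part of the next lemma also follows from Kodaira's theorem \cite{Kod} on deformations of compact submanifolds; compare \cite{Sa} for $d=1$.

\begin{Lemma}\label{Fact}
(i) A change of unknown $H$ over $\partial\Delta$, tangent to the identity, factors as $H=H_-\circ H_+$. Here $H_+$ is a change of unknown over $\overline\Delta$, tangent to the identity, and $H_--w=O(|w|^2)$ contains only negative powers of $x$.

(ii) A logarithmic system on $\PP$ whose bundle $\cE$ is trivial is isomorphic to a system $u'=\sum v_j(u)/(x-a_j)$, the sum being over its finite singular points. If $\infty$ is not singular, then $\sum v_j=0$.
\end{Lemma}

\begin{proof}
(i) Write $H=w+\eta$ and use the norm $\|\cdot\|$ of Lemma \ref{Key}. After rescaling $w$, the map $k\mapsto-\pi_+\eta(x,w+k)$ is a contraction of the unit ball. Its fixed point satisfies
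\[
H(x,w+k)=w+\pi_-\eta(x,w+k).
\]
Let $H_-$ be the right side and $H_+$ the inverse of $w+k$.

(ii) Fix a global frame of $\cE$. By \S\ref{Charts}, the system has one chart over $\{|x|<2\}$ and one over $\{|x|>1/2\}\cup\{\infty\}$, both tangent to this frame. Factoring the transition map by (i) gives one chart over $\PP$. In it, each Taylor coefficient of the right side of the equation is a rational $1$-form with simple poles at the singular points, so it is determined by its residues.
\end{proof}

\subsubsection{The choice of exponents}
The next lemma follows the proofs of Theorem \ref{BK}. The additional point is to place the exponents along a slanted line.

\begin{Lemma}\label{Exp}
Let $(\cE,\nabla)$ be a logarithmic connection on $\PP$, and let $M$ be its monodromy around a point $a$. Suppose that $M$ is diagonalizable or that the monodromy of $\nabla$ is irreducible. Then $(\cE,\nabla)$ can be modified at $a$ alone into a logarithmic connection on the trivial bundle. Moreover:

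(i) if $M=I$, the new residue at $a$ can be taken diagonalizable, with integer eigenvalues;

(ii) if the monodromy is irreducible and $|\det M|\neq1$, the new residue at $a$ can be taken admissible, with $m\cdot\lambda\neq\lambda_s$ for all $|m|\geq2$ and all $s$.
\end{Lemma}

\begin{proof}
Place $a$ at $x=0$. In a suitable basis $M=e^{2\pi iB}$ with $B$ upper triangular. The diagonal entries $b_1,\ldots,b_d$ of $B$ may be put in any order. Let $N=\diag(n_i)$, with integers $n_1\geq\cdots\geq n_d$. The matrix $x^Nx^B$ is a fundamental solution of $xu'=(N+x^NBx^{-N})u$, whose coefficient is holomorphic. Use this equation to extend the connection across $0$.

By the Birkhoff--Grothendieck theorem, the resulting bundle has a frame over $\PP\setminus\{0\}$ in which the fundamental solution is $x^KU(x)x^Nx^B$. Here $U$ is holomorphic and invertible at $0$, and the diagonal integer matrix $K$ is, up to sign, the splitting type. By the permutation lemma (\S\ref{LinFacts}), in another such frame the solution is
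\[
\tilde U(x)\,x^{N+K'}x^B,
\]
where $\tilde U$ is holomorphic and invertible at $0$, and $K'=\diag(k_i')$ is a permutation of $K$. In this frame the equation has a simple pole at $0$ if $B$ is diagonal, or if the $n_i+k_i'$ are nonincreasing. Its exponents are then
\[
\lambda_i=n_i+k_i'+b_i.
\]
This settles the diagonalizable case and, with $B=0$, statement (i).

Now let the monodromy be irreducible. The degree of the bundle is minus the sum of all exponents, so it vanishes for one integer value of $\sum n_i$. For that value, $|k_i'|\leq C_0$ with $C_0$ independent of $N$ (\S\ref{LinFacts}). It is therefore enough to choose $N$ with this trace and with $n_i-n_{i+1}\geq2C_0$.

For (ii), put $\beta_i=\im b_i$. Their mean $\beta$ is nonzero because $|\det M|\neq1$. Order the $b_i$ so that $\beta_i/\beta$ is nonincreasing. For $T>0$ start from the integers
\[
n_i=\lfloor T(\beta_i/\beta-1)\rfloor-2C_0\,i,
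\]
with $C_0$ taken to be an integer. The required trace differs from their sum by an integer that is bounded in $T$. Add this difference to $n_1$ if it is positive, and to $n_d$ otherwise. The gaps remain at least $2C_0$. The form
\[
\ell(z)=\re z-(T/\beta)\im z
\]
satisfies $|\ell(\lambda_i)+T|\leq C$, with $C$ independent of $T$. Take $T>3C$. Then $\ell(\lambda_i)<0$, and for $|m|\geq2$
\[
\ell(m\cdot\lambda-\lambda_s)\leq2(C-T)+(C+T)<0.
\]
Since $\ell\geq0$ on $[0,\infty)$, this proves (ii).
\end{proof}

\subsubsection{Proof of Theorem \ref{Main}(i)}
Start from Deligne's extension of $\rho$ with exponents in (\ref{strip}). Apply Lemma \ref{Exp}(ii) at a point where $|\det M_j|\neq1$. This gives a system (\ref{Lin}) with monodromy $\rho$, with $\sum A_j=0$, and with all $A_j$ admissible.

By Theorem \ref{Ext} and Lemma \ref{Fact}(ii), $\chi$ is the monodromy of a marked system (\ref{Fuchs}) with this linear part. A change of unknown independent of $x$ makes the marking the identity.

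Two such systems with the same monodromy are isomorphic over $\PP$, by Theorem \ref{Ext}. The Taylor coefficients of the isomorphism are holomorphic on $\PP$, hence constant. The isomorphism is the identity at $x_0$, so the two systems coincide. \qed

\subsubsection{Proof of Theorem \ref{Apparent}}
Start from the same extension of $\rho$ and apply Lemma \ref{Exp}(i) at $b$. Theorem \ref{Ext} gives a logarithmic system on $\PP\setminus\{b\}$. Its monodromy around $b$ is trivial. By transport it is isomorphic to its linear part on a punctured disk about $b$, and we extend it across $b$ by this linear model.

Now apply Lemma \ref{Fact}(ii). The vector field attached to $b$ is conjugate to the residue of the linear model, by the value at $x=b$ of the change of chart. So a change of unknown independent of $x$ turns it into $Kw$.

If $g_j$ is linearizable, it is so by a germ tangent to the identity. In the two cases stated, apply Lemma \ref{Exp} at $a_j$ instead of $b$, and use the linear model there. \qed

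\subsection{Proof of Theorem \ref{NF}.}
The inclusion of $D\setminus\{a_j\}$ in $\CC\setminus\{a_j\}$ is a homotopy equivalence. Gluing (\ref{Pert}) to the suspension of its monodromy therefore gives a logarithmic system on $\CC$ with linear part (\ref{Lin}).

(i) The linear monodromy around $\infty$ has determinant $\exp(-2\pi i\tr\sum A_j)$, of modulus different from $1$. Apply Lemma \ref{Exp}(ii) at $\infty$. The change of frame $P$ is holomorphic and invertible on $\CC$, and meromorphic at $\infty$. So it is a polynomial with constant determinant. It defines the $\tilde A_j$.

Extend the system across $\infty$ by Theorem \ref{Ext}, applied on a disk about $\infty$. By Lemma \ref{Fact}(ii) it takes the form $w'=\sum v_j(w)/(x-a_j)$, with $v_j'(0)=\tilde A_j$. The vector field $-\sum v_j$ attached to $\infty$ has a nonresonant spectrum whose convex hull does not contain $0$. By Poincar\'e's theorem, a change of unknown independent of $x$ and tangent to the identity makes it linear. The nonlinear parts of the $v_j$ then add up to zero, which is the form (\ref{NFeq}).

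For uniqueness, let $w+h$ be a formal equivalence over $D$ between two systems (\ref{NFeq}). Its homogeneous parts solve, in turn, linear equations that are singular only at the $a_j$ and at $\infty$. They are therefore entire. By Lemma \ref{Remov} in the variable $1/x$ they are holomorphic at $\infty$, hence constant. Equation (\ref{Conj}) at $\infty$ now gives $J_\Lambda h=0$ for $\Lambda=-\sum\tilde A_j$. By nonresonance $h=0$.

(ii) Extend the linear part across $\infty$ with exponents in (\ref{strip}), and extend the system by Theorem \ref{Ext}. Then modify it at $b$ as in the proof of Theorem \ref{Apparent}. \qed

\subsection{Proof of Theorem \ref{Main}(ii).}
There are two obstructions. A formal one forces $\tr A_j\leq0$ for generic germs, and hence $\tr A_j=0$ for all $j$. An analytic one excludes trace zero.

\subsubsection{The formal obstruction}
A germ $g$ has a unique Jordan decomposition $g=g_s\circ g_u$ into commuting formal maps, which act semisimply and unipotently, respectively, on each space of jets. Let $\cI_g$ be the ring of formal series invariant under $g_s$. Call $g$ \emph{nondegenerate} if the series $\phi\circ g-\phi$, $\phi\in\cI_g$, generate an ideal of finite codimension in $\cI_g$. This property is invariant under formal conjugation.

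In formal coordinates where $g_s=\diag(\mu_i)$, we have $\cI_g=\CC[[S]]$. This is the ring of series supported in the finitely generated semigroup $S=\{m\in\NN^d:\mu^m=1\}$.

\begin{Lemma}\label{Formal}
Suppose that a system (\ref{Loc}), holomorphic at $x=0$, has exponents $\lambda$ and nondegenerate monodromy $g$. Then $m\cdot\lambda$ is not a positive integer for any $m\in\NN^d$.
\end{Lemma}

\begin{proof}
Put the system in Poincar\'e--Dulac form,
\[
xw'=\Lambda_0w+\sum c_{kms}\,x^kw^me_s,\qquad\Lambda_0=\diag(\lambda_i).
\]
The sum is over $k\geq0$, $|m|\geq1$ with $k+m\cdot\lambda-\lambda_s=0$, and its linear part is nilpotent. The transformation is formal in $w$. Its coefficients converge in a fixed disk, because they solve linear equations with a singular point of the first kind. Substituting $w=x^{\Lambda_0}z$ shows that $g$ is formally conjugate to
\[
e^{2\pi i\Lambda_0}\circ\exp(2\pi iZ),\qquad Z=\sum c_{kms}\,z^m\partial_{z_s}.
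\]
This is the Jordan decomposition, so $S=\{m:m\cdot\lambda\in\ZZ\}$. Give $z^m$, $m\in S$, the weight $m\cdot\lambda$. The derivation $Z$ of $\cI_g$ does not raise weights, preserves the maximal ideal, and is nilpotent modulo each power of that ideal.

Suppose that some weight is positive. Let $R$ be the quotient of $\CC[S]$ by the ideal generated by the nonconstant monomials of weight $\leq0$. It is a graded ring, generated by finitely many elements of positive weight. So its graded pieces are finite-dimensional, and $Z$ induces a derivation of $R$. The weight is positive on some extremal ray of the cone spanned by $S$. The monomials on this ray are divisible only by monomials on the same ray, so they survive in $R$. Thus $R$ is infinite-dimensional.

Among the homogeneous $Z$-stable ideals of infinite codimension choose a maximal one, and let $R'$ be the quotient. The nonzero graded piece of $R'$ of least positive weight is $Z$-stable, and $Z$ is nilpotent on it. So it contains some $\phi\neq0$ with $Z\phi=0$. By maximality $R'/\phi R'$ is finite-dimensional. Hence $R'$ is a finite module over $\CC[\phi]$.

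Let $R''$ be an infinite-dimensional quotient of $R'$ by a minimal prime. Minimal primes are homogeneous and, in characteristic zero, stable under derivations. The domain $R''$ is algebraic over $\CC[\phi]$, so $Z=0$ on $R''$. The ideal in the definition of nondegeneracy therefore lies in the kernel of the map from $\cI_g$ onto the completion of $R''$. This kernel has infinite codimension, a contradiction.
\end{proof}

The last two paragraphs prove a case of Bia{\l}ynicki-Birula's theorem \cite{BB} that an action of the additive group on an irreducible affine variety of positive dimension has no isolated fixed point.

\begin{Lemma}\label{Generic}
Let $M\in GL_d(\CC)$. For large $n$ there is a nonempty Zariski open set of $n$-jets with linear part $M$ such that all germs with these jets are nondegenerate.
\end{Lemma}

\begin{proof}
Diagonalize the semisimple part $M_s$. The Poincar\'e--Dulac procedure conjugates $g$ to a formal map $\hat g$ with semisimple part $M_s$. The jets of $\hat g$ are polynomials in those of $g$, and $\hat g=g$ if $g$ commutes with $M_s$.

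Let $\phi_1,\ldots,\phi_l$ be nonconstant monomials generating $\CC[S]$. Let $\mathfrak n$ be the maximal ideal of $\CC[[S]]$, and $\mathfrak c$ the ideal generated by the $\phi_i\circ\hat g-\phi_i$. For each $e$, the condition $\operatorname{codim}(\mathfrak c+\mathfrak n^{e+1})\leq e$ is a Zariski open condition on a finite jet of $g$. By Nakayama's lemma it implies $\mathfrak n^e\subset\mathfrak c$. It remains to find one $g$ for which $\mathfrak c$ has finite codimension.

Take
\[
g(u)=M\big((1+\sigma_1(u))u_1,\ldots,(1+\sigma_d(u))u_d\big),
\]
where the $\sigma_i$ are linear combinations of $\phi_1,\ldots,\phi_l$. This map commutes with $M_s$, so it acts on the variety $W=\operatorname{Spec}\CC[S]$. We need the origin of $W$ to be an isolated fixed point.

The torus $(\CC^*)^d$ has finitely many orbits in $W$. Let $y\neq0$ lie in an orbit of dimension $e$, and put $\tau=(1+\sigma_i(y))_i$. The map $\sigma\mapsto\tau$ is affine and onto $\CC^d$. If $\tau\in(\CC^*)^d$, then $y$ is fixed exactly when $\tau\cdot y=M^{-1}y$. This confines $\tau$ to at most one coset of the stabilizer of $y$, which has codimension $e$. So the set of such pairs $(y,\sigma)$ has dimension at most that of the space of all $\sigma$. For generic $\sigma$ there are thus finitely many such $y$. Since $\tau\in(\CC^*)^d$ for all $y$ near the origin, the origin is an isolated fixed point.
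\end{proof}

\subsubsection{The analytic obstruction}
Let $\cF$ be the Fr\'echet space of holomorphic maps $f:\CC^*\times\CC^d\to\CC^d$ with $f=O(|u|^2)$. The passage below from a divergent variation to generic divergence is the method of Ilyashenko \cite{Il79} and P\'erez-Marco \cite{PM}.

\begin{Lemma}\label{Meager}
Let $\Lambda$ satisfy (a) and $\tr\Lambda=0$. For $f$ outside a meager subset of $\cF$, the equation $xu'=\Lambda u+f$ is not isomorphic over $\partial\Delta$ to any equation $xw'=\Lambda w+\tilde f$ with $\tilde f=O(|w|^2)$ holomorphic near $\overline\Delta\times\{0\}$.
\end{Lemma}

\begin{proof}
By (a), equation (\ref{Conj}) with $L=\Lambda$ has a unique solution, formal in $w$, with $h=\pi_-h$ and $f^+=\pi_+f^+$. It is found degree by degree. Let $h_n[f]$ be the part of degree $n$ of $h(1,\cdot)$. The recursion shows that it is a continuous polynomial in $f$ of degree less than $n$.

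Suppose an isomorphism $H$ exists, and factor it as in Lemma \ref{Fact}(i). The factor $H_+$ preserves holomorphy over $\overline\Delta$. By uniqueness $H_-=w+h$, so $h(1,\cdot)$ converges. Hence $f$ lies in one of the closed sets
\[
\mathcal C_N=\{f:\ \|h_n[f]\|\leq N^n\ \text{for all }n\},\qquad N\in\NN.
\]
We show that these sets have empty interior.

For each distinct eigenvalue of $\Lambda$ choose a linear form that is a left eigenvector, and raise it to the algebraic multiplicity of the eigenvalue. The product $\sigma$ of these powers is homogeneous of degree $d$, and $(\partial_w\sigma)\Lambda w=(\tr\Lambda)\sigma=0$. The vector fields $E_j=\sigma^jw/d$ satisfy
\[
J_\Lambda E_j=0,\qquad(\partial_wE_j)E_1-(\partial_wE_1)E_j=(j-1)E_{j+1}.
\]
Take $f=E_1+tx^{-1}E_2$. At $t=0$ we have $h=0$ and $f^+=E_1$. Differentiating (\ref{Conj}) in $t$ at $t=0$ gives
\[
x\partial_x\dot h+J_\Lambda\dot h+(\partial_w\dot h)E_1-(\partial_wE_1)\dot h+\dot f^+=x^{-1}E_2.
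\]
Its unique solution with $\dot h=\pi_-\dot h$ and $\dot f^+=\pi_+\dot f^+$ is
\begin{equation}\label{Euler}
\dot f^+=0,\qquad\dot h=-x^{-1}\sum_{j\geq2}(j-2)!\,E_j.
\end{equation}

Suppose that $f^*$ is an interior point of $\mathcal C_N$. The polynomials
\[
(s,t)\mapsto h_n\big[f^*+s(E_1-f^*)+tx^{-1}E_2\big]
\]
have degree less than $n$ and are bounded by $N^n$ on a small bidisk about $(0,0)$. By Cauchy's inequalities their coefficients grow at most geometrically in $n$. So do their $t$-derivatives at $(1,0)$. This contradicts (\ref{Euler}).
\end{proof}

\subsubsection{Construction of the representation}
Let $\mathcal L$ be the set of matrices $\Lambda$ with $e^{2\pi i\Lambda}=M_1$ and $\tr\Lambda=0$ whose spectrum satisfies
\begin{equation}\label{Zero}
m\in\ZZ^d,\quad m\cdot\lambda\in\ZZ\quad\Longrightarrow\quad m\cdot\lambda=0.
\end{equation}
These matrices satisfy (a). Each is determined by the choice of one logarithm for each distinct eigenvalue of $M_1$. Thus $\mathcal L$ is countable, and its elements commute.

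Fix a large $n$. The $p$-tuples of $n$-jets with linear parts $M_j$ and product $\mathrm{id}$ form an affine space, which projects onto each factor. By Lemma \ref{Generic} it has a nonempty Zariski open subset $\Omega$ on which all $p$ germs are nondegenerate. The first projection $\Omega_1$ of $\Omega$ is Zariski open.

If $\mathcal L$ is empty, let $g_1$ be any germ with jet in $\Omega_1$. Otherwise fix $\Lambda_*\in\mathcal L$. For $f\in\cF$ let $g_f$ be the monodromy at $x=1$ of $xu'=\Lambda_*u+f$. The map from $f$ to the $n$-jet of $g_f$ is a continuous polynomial. It is onto the jets with linear part $M_1$. Indeed, adding to $f$ a homogeneous term $F(u)$ changes $g_f$ first in the degree of $F$, by
\[
M_1\int_0^{2\pi i}e^{\tau J_{\Lambda_*}}F\,d\tau,
\]
and this operator is invertible by (\ref{Zero}). So the jet of $g_f$ lies in $\Omega_1$ for an open dense set of $f$.

For $\Lambda\in\mathcal L$, the single-valued substitution $\tilde u=x^{\Lambda-\Lambda_*}u$ replaces $\Lambda_*$ by $\Lambda$. It acts on $\cF$ by a homeomorphism and does not change $g_f$. By Baire's theorem we can choose $f$ so that the jet of $g_f$ lies in $\Omega_1$, and so that the conclusion of Lemma \ref{Meager} holds after each of these substitutions. Put $g_1=g_f$.

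In both cases choose $g_2,\ldots,g_{p-1}$, and define $g_p$ by the product relation, so that the tuple of jets lies in $\Omega$. This defines $\chi$.

Suppose that a system (\ref{Fuchs}) realizes $\chi$. Choose $N\geq1$ with $(\det M_j)^N=1$ for all $j$. Then $N\tr A_j\in\ZZ$, and Lemma \ref{Formal} with $m=(N,\ldots,N)$ gives $\tr A_j\leq0$. Since $\sum A_j=0$, all the traces vanish.

The spectrum $\lambda$ of $A_1$ then satisfies (\ref{Zero}). To see this, add a large multiple of $(1,\ldots,1)$ to $m$ and to $-m$, and apply Lemma \ref{Formal} again. In particular no two exponents at $a_1$ differ by a nonzero integer. So a holomorphic linear change near $a_1$ puts the system in the form (\ref{Loc}) with constant $L=\Lambda$.

Rescale the local coordinate so that this equation is holomorphic over $\overline\Delta$. After a constant linear change, its monodromy at $x=1$ is conjugate to $g_1$ by a germ tangent to the identity. Then $\Lambda\in\mathcal L$, so $\mathcal L$ is not empty. Transport along $\partial\Delta$ now gives an isomorphism that was excluded by the choice of $f$. \qed

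\section{Appendices}

\subsection{Two facts on linear systems.}\label{LinFacts}
Both are due to Bolibrukh; see \cite{AB,IY}.

\emph{The permutation lemma.} Let $U(x)$ be a holomorphic invertible matrix germ at $0$ and $K$ a diagonal integer matrix. Then $\Gamma(x)\,x^KU(x)=\tilde U(x)\,x^{K'}$ for some $\Gamma$ polynomial in $1/x$ with constant nonzero determinant, some holomorphic invertible germ $\tilde U$, and some $K'$ obtained by permuting the diagonal entries of $K$.

\emph{The splitting type.} Let $\bigoplus\mathcal O(k_i)$, $k_1\geq\cdots\geq k_d$, carry a logarithmic connection with $\nu$ poles and irreducible monodromy. Then $k_i-k_{i+1}\leq\nu-2$. Otherwise the sum of the first $i$ summands would be invariant, because the sheaf of logarithmic $1$-forms has degree $\nu-2$. If the bundle has degree zero, it follows that $|k_i|\leq d\nu$.

\subsection{Suspensions, and charts over a Stein base.}\label{Charts}
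Cover $X\setminus\Sigma$ by simply connected open sets, each carrying the equation $du=0$. Glue them by the locally constant cocycle of germs defined by $\chi$. The result is the \emph{suspension} of $\chi$. Its monodromy is $\chi$, and its linear part is the flat bundle of $\rho$.

Any logarithmic system over a Stein manifold $U$ on which $\cE$ has a frame can be written in a single chart tangent to that frame. Indeed, the charts glue to the germ along $U$ of a complex manifold fibered over $U$. By Siu's theorem \cite{Siu}, the Stein submanifold $U$ has a Stein neighborhood in it. By Cartan's Theorem B, this neighborhood carries holomorphic functions $u_1,\ldots,u_d$ which vanish on $U$ and whose differentials along $U$ form the dual frame. They give the required chart.

\subsection{Examples in which (a) or (b) fails.}\label{Examples}
The matrix $\Lambda=\diag(-1,-3)$ satisfies (b) but not (a), since $2\lambda_1-\lambda_2=1$. In (\ref{Loc}) with $L=\Lambda$, let $c(x)$ be the coefficient of $u_1^2e_2$ in $f$. The corresponding coefficient of the monodromy at $x=1$ is $\oint c(x)\,dx=0$. So the germ $(u_1,u_2+u_1^2)$ does not occur. Also, the symmetry $(u_1,u_2+x^{-1}u_1^2)$ of the linear equation does not extend to $x=0$.

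For $d=1$, an irrational $\lambda\in(0,1)$ satisfies (a) but not (b). Every equation (\ref{Loc}) with this exponent is linearizable, by Poincar\'e's theorem. So none of Cremer's nonlinearizable germs occurs with an exponent in the strip $0\leq\re\lambda<1$. Each of them occurs with the exponent $\lambda-1$.

\end{document}
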